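\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
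\newcommand{\Oc}{\Omega_c}

\begin{document}
\title{Webs invariant by rational maps in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dominant rational self-maps of projective varieties that preserve a codimension one web in which each conormal direction is a combination of the others. Nothing is assumed about the dynamics. Up to a finite cover and an iterate, the web comes from a factor on which the map is an affine map of a commutative algebraic group times the identity, and it has an explicit normal form there. For maps without invariant function in dimension $n$, $n+1$ foliations in general position make the map Latt\`es-like, and $n+2$ make the web parallelizable. Both numbers are optimal when $n\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Favre and Pereira proved in \cite[Theorem~A]{FP2} that if a rational map of a surface has positive algebraic entropy and preserves a $k$-web with $k\ge 3$, then the map is Latt\`es-like and the web is parallelizable. Their proof rests on the classification of invariant foliations on surfaces \cite{CF,FP1}. Here we treat codimension one webs on varieties of any dimension, with no assumption on the map. We also determine which parts of the two-dimensional statement survive.

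\subsection{Terminology}
Let $X$ be a complex projective manifold of dimension $n\ge2$, and let $f:X\dto X$ be a dominant rational map. Foliations and webs have codimension one unless we say otherwise. Near a general point, a $k$-web $\cW$ consists of $k$ distinct foliations, which give $k$ lines in the cotangent space. One of these foliations is \emph{free} if its line is not in the span of the other lines. The web is \emph{spanning} if the $k$ lines span the cotangent space. Foliations are \emph{in general position} if any $n$ of their lines are independent.

Two classes of webs have no free foliation: those containing $n+1$ foliations in general position, and the irreducible $k$-webs with $k\ge n+1$. Webs of the first class are spanning, while those of the second need not be.

A web is \emph{parallelizable} if, in suitable coordinates near a general point, its foliations are families of parallel hyperplanes. On a connected commutative algebraic group $G$, an \emph{affine map} is an endomorphism followed by a translation, and a \emph{constant form} is a translation invariant $1$-form. Following \cite{FP2}, we call $f$ \emph{Latt\`es-like} if, up to birational conjugacy, it is induced by an affine map of $\C^n$ on the quotient of $\C^n$ by a discrete group of affine transformations acting properly.

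\subsection{Main results}
The first theorem describes both the map and the web.

\begin{THM}\label{TA}
Let $f:X\dto X$ be a dominant rational map preserving a web $\cW$ without free foliation. Then there exist
\begin{itemize}
\item a generically finite morphism $\pi:\hat X\to X$ and a lift $\hat f$ of an iterate of $f$,
\item a connected commutative algebraic group $G$ and a dominant affine map $\varphi:G\to G$, with diagonalizable differential and with no non-constant invariant rational function,
\item a variety $B$ and a dominant map $p:\hat X\dto G\times B$ with irreducible general fiber,
\end{itemize}
such that $p\circ\hat f=(\varphi\times\id)\circ p$, and each foliation of $\pi^*\cW$ is the pull-back by $p$ of one of the following:
\begin{enumerate}
\item a foliation coming from $B$;
\item the foliation $[\beta+\gamma]$, where $\beta\ne0$ is a constant form on $G$ with $\varphi^*\beta=\beta$, and $\gamma$ is a closed rational $1$-form on $B$;
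\item the foliation $[\beta+d(b\chi)]$, where $\beta\neq 0$ is a constant form with $\varphi^*\beta=\la\beta$, $\la$ is not a root of unity, $b\in\C(B)$, and either $b=0$ or $\chi:G\to\Gm$ is a character with $\chi\circ\varphi=\la\chi$.
\end{enumerate}
If $\cW$ is spanning, then $p$ is birational.
\end{THM}

Conversely, all the foliations in this list are invariant by $\varphi\times\id$. When $f$ has no non-constant invariant rational function, for instance when it has a Zariski dense orbit, we can describe $f$ itself rather than an iterate.

\begin{THM}\label{TB}
In the setting of Theorem~\ref{TA}, suppose that $f$ has no non-constant invariant rational function. Then there are a connected commutative algebraic group $G$, a finite group $\Gamma$ of affine automorphisms of $G$, and a dominant map $X\dto G/\Gamma$ with irreducible general fiber, such that $\cW$ is pulled back from $G/\Gamma$ and $f$ is semi-conjugate to the map induced on $G/\Gamma$ by an affine map of $G$. If $\cW$ is spanning, then $X\dto G/\Gamma$ is birational and $f$ is Latt\`es-like.
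\end{THM}

For parallelizability, the threshold is different from the one on surfaces.

\begin{THM}\label{TC}
Suppose that $f$ has no non-constant invariant rational function and preserves a $k$-web $\cW$.
\begin{enumerate}
\item If $\cW$ contains $n+2$ foliations in general position, or if $n=2$ and $k\ge 3$, then $\cW$ is parallelizable and $f$ preserves an $(n-1)$-dimensional family of webs.
\item If $\cW$ is an $(n+1)$-web in general position and is not parallelizable, then its foliations have local first integrals $y_0,\dots,y_n$ such that
\[
\sum_{i\in J_0}y_i+\sum_{j=1}^s\mu_j\log\Big(\sum_{i\in J_j}y_i\Big)
\]
is constant. Here $J_0,\dots,J_s$ is a partition of $\{0,\dots,n\}$, $s\ge1$, the set $J_0$ may be empty, and $|J_j|\ge2$, $\mu_j\in\C^*$ for $j\geq 1$.
\item Case (2) occurs for every $n\ge3$, with $f$ of topological degree $2$.
\end{enumerate}
\end{THM}

For $n=2$ these theorems give a new proof of \cite[Theorem~A]{FP2} and cover the maps of zero entropy as well (Remark~\ref{R:surfaces}). For $n\geq3$, positive entropy does not force $f$ to be Latt\`es-like, however large $k$ is, so the factor $B$ is needed. Theorem~\ref{TA} also fails for webs by curves. Section~\ref{S:ex} contains these examples.

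The closest earlier work in higher dimension is that of Lo Bianco, Pereira, Rousseau and Touzet \cite{LBPRT} on a single foliation that is assumed to be transversely projective. If the transverse action of the map is infinite, they show that the foliation is defined by a closed form on a finite cover. If the foliation is purely transcendental and the map has a Zariski dense orbit, they show that the map is Latt\`es-like. We take from them the idea of combining the structure theorem of \cite{LPT} with Albanese maps. In our setting the transverse structure has to be constructed, the transverse action may be trivial, the leaves may be algebraic, and there may be no dense orbit. Webs of lines invariant by endomorphisms of $\PP^2$ were classified in \cite{DJ}. The infinitesimal symmetries of germs of $(n+1)$-webs were described by Dufour \cite{Du}.

We prove nothing about free foliations. Their study includes the case $k=1$, which is the subject of \cite[Conjecture~D]{LBPRT}. For an arbitrary invariant web, Theorem~\ref{TA} applies to the subweb of non-free foliations, and this subweb is non-empty as soon as $k>n$.

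\subsection{Outline of the paper}
Section~\ref{S:basic} sets up the language. In Section~\ref{S:effect} we show that a non-free foliation either comes from the invariant functions of $f$ or is defined by a closed eigenform. Section~\ref{S:groups} collects what we need about commutative algebraic groups. Theorems~\ref{TA} and~\ref{TB} are proved in Section~\ref{S:AB}, and parts (1) and (2) of Theorem~\ref{TC} in Section~\ref{S:C}. Part (3) is Example~\ref{E:nonpar}.

\section{Basics on webs}\label{S:basic}

\subsection{Webs over the function field}
Put $K=\C(X)$, fix an algebraic closure $\Kb$, and write $\Gal=\Gal(\Kb/K)$ and $\Omega=\Omega^1_{\Kb/\C}$. A non-zero $\om\in\Omega$ with $\om\wedge d\om=0$ defines a foliation on a finite cover of $X$. We identify this foliation with the line $[\om]=\Kb\om$. A $k$-web is then a $\Gal$-stable set of $k$ such lines.

Fix an automorphism $\sigma$ of $\Kb$ extending $f^*$. A web is invariant by $f$ exactly when $\sigma$ permutes its lines. The extensions of $(f^N)^*$ to $\Kb$ are the maps $\sigma^N\tau$ with $\tau\in\Gal$. Since $\sigma K\subset K$, we have $\sigma^{-1}\Gal\,\sigma\subset\Gal$. This has the following consequence.

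\begin{remark}\label{R:split}
Suppose that $\Gal$ and $\sigma$ act bijectively on a set, and that $\Gal$ acts through a finite quotient. If $\tau\in \Gal$ acts trivially, then so does $\sigma^{-1}\tau\sigma$. Hence the fixed field of the kernel of the action is a finite Galois extension of $K$ that $\sigma$ maps into itself.
\end{remark}

A \emph{cover} is a finite extension $K_1\subset\Kb$ of $K$, together with an automorphism $\sigma_1$ of $\Kb$ that extends some $(f^N)^*$, $N\ge 1$, and maps $K_1$ into itself. By Remark~\ref{R:split}, an invariant web splits into invariant foliations on a cover.

Let $L\subset K$ be the field of functions fixed by some iterate of $f$. It is finitely generated, so a single iterate fixes it. It is algebraically closed in $K$, because that iterate permutes the roots of any polynomial over $L$. An element of $\Kb$ fixed by some $\sigma_1$ as above is algebraic over $L$, since its minimal polynomial over $K$ is fixed by $(f^N)^*$. Taking symmetric functions of orbits shows that $L=\C$ if and only if $f$ has no non-constant invariant function.

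We call a foliation \emph{basic} if its line lies in $\Kb\,dL$. This property is unchanged when we pass to a cover.

\subsection{Closed eigenforms}
A non-zero closed form $\alpha\in\Omega$ is \emph{adapted} if $\sigma^N\alpha=\la\alpha$ for some $N\ge1$ and $\la\in\C^*$, and either $\la=1$ or $\alpha\notin d\Kb$.

\begin{lemma}\label{L:adapted}\
\begin{enumerate}
\item A foliation defined by a closed eigenform of $\sigma_1$, for some cover $(K_1,\sigma_1)$, is defined by an adapted form.
\item The set of adapted forms is stable under $\sigma$ and $\Gal$.
\item Two adapted forms defining the same non-basic foliation differ by a constant factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sigma_1\alpha=\la\alpha$, where $\sigma_1=\sigma^N\tau_0$. For $\tau\in\Gal$ we have $\la\sigma_1^{-1}(\tau\alpha)=(\sigma_1^{-1}\tau\sigma_1)\alpha$. So $\la\sigma^{-N}$ permutes the finite set $\Gal\cdot\alpha$, and there is $m\geq1$ with $\sigma^{Nm}(\tau\alpha)=\la^m\tau\alpha$ for all $\tau$. This gives (2). It also gives (1), unless $\alpha=du$ and $\la^m\neq1$. In that case we add a constant to $u$ so that $\sigma^{Nm}u=\la^mu$, and then $du/u$ is adapted.

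For (3), let $\alpha$ and $\alpha'=u\alpha$ be adapted, with a common $N$ and eigenvalues $\la,\la'$. Suppose that $u$ is not constant. Then $du$ defines the foliation, and $\sigma^Nu=\mu u$ with $\mu=\la'/\la$. The foliation is not basic, so $\mu$ is not a root of unity.

Write $\alpha=v\,du/u$. Then $\sigma^Nv=\la v$, and $v$ is algebraic over $\C(u)$ because $\alpha$ is closed. The curve in $\Gm^2$ parametrized by $(u,v)$ is invariant by the translation $(\mu,\la)$, which has infinite order. It is therefore a coset of a subtorus, so $v^a=cu^b$ with $a\ge1$ and $c\in\C^*$. If $b\ne0$, then $\alpha=(a/b)\,dv$ and $\la^a=\mu^b\neq1$, so $\alpha$ is not adapted. Thus $v$ is constant. The same argument applied to $\alpha'$ shows that $uv$ is constant, a contradiction.
\end{proof}

\section{The effect of rational maps on webs}\label{S:effect}

This section is devoted to the following statement.

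\begin{prop}\label{P:closed}
A foliation of an $f$-invariant web that is neither free nor basic is defined by an adapted form.
\end{prop}

During the proof we freely replace $(K,\sigma)$ by a cover. We write $L_\sigma$ for the fixed field of $\sigma$ in the current field $K$, and $\mathfrak B$ for the $L_\sigma$-span of $dL_\sigma$.

\subsection{An invariant transverse structure}
A \emph{Riccati equation} is a form $dz+\Theta$, where $\Theta=\theta_0+\theta_1z+\theta_2z^2$, $\theta_j\in\Omega^1_K$, and
\begin{equation}\label{E:int}
d\Theta=\Theta\wedge\partial_z\Theta .
\end{equation}
Here $d$ acts on the coefficients, and \eqref{E:int} says that $dz+\Theta$ is integrable. This is the same as a flat rational projective connection on $X\times\PP^1$. A \emph{gauge transformation} is a change of variable $w=M(z)$ with $M\in\PGL_2(K)$. We call the equation \emph{invariant} if, for some $h\in K^*$, the extension of $\sigma$ defined by $\sigma z=hz$ multiplies $dz+\Theta$ by $h$.

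\begin{lemma}\label{L:riccati}
Let $\cF$ be a foliation of an invariant web that is neither free nor basic. On some cover there is an invariant Riccati equation with $\cF=[\theta_0]$.
\end{lemma}

\begin{proof}
\emph{Step 1: a canonical connection.}
Pass to a cover on which all foliations of the web are defined and invariant. Since $\cF$ is not free, it belongs to a minimal dependent family $[\om_0]=\cF,[\om_1],\dots,[\om_m]$, with $m\ge2$. Scale the forms so that $\sum\om_i=0$. This is their only relation, so $\sigma\om_i=h\om_i$ with $h$ independent of $i$.

Choose $\eta_i$ with $d\om_i=\eta_i\wedge\om_i$. Then $\sum_{i\ge1}(\eta_i-\eta_0)\wedge\om_i=0$, and Cartan's lemma gives
\[
\eta_i-\eta_0=\sum_{j=1}^m a_{ij}\om_j,\qquad a_{ij}=a_{ji}\qquad(1\le i\le m).
\]
Replacing each $\eta_i$ by $\eta_i+s_i\om_i$ changes $a_{ij}$ into $a_{ij}+s_0+s_i\delta_{ij}$. So there is exactly one choice of the $\eta_i$ with $a_{12}=0$ and $a_{ii}=0$ for all $i$. For $m=2$ this is the classical Blaschke connection. By uniqueness,
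\[
\sigma\eta_i=\eta_i+dh/h,\qquad \sigma a_{ij}=a_{ij}/h .
\]
If $d\eta_0=0$, we take $\Theta=\om_0-\eta_0z$ and are done.

Assume $d\eta_0\neq0$. We reduce to the case $h=1$. If some $a_{ij}$ is non-zero, multiply all the $\om_l$ by it. Otherwise all the $\eta_i$ are equal, so $d\eta_0\wedge\om_i=0$ for all $i$. Then $d\eta_0=b\,\om_1\wedge\om_2$, with $b\neq 0$ and $\sigma b=b/h^2$. In this case multiply the $\om_l$ by $\sqrt b$ and pass to the cover $(K(\sqrt b),\sigma^2)$. After normalizing the $\eta_i$ again, all of $\om_i,\eta_i,a_{ij}$ are fixed by $\sigma$.

\emph{Step 2: a finite dimensional differential algebra.}
Let $\mathfrak M$ be the $L_\sigma$-span of $\om_1,\dots,\om_m$, $\eta_0$ and $\mathfrak B$. It is finite dimensional and contains all the $\om_i$ and $\eta_i$. Forms fixed by $\sigma$ that are independent over $L_\sigma$ are independent over $K$, as one sees by applying $\sigma$ to a shortest relation.

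We claim that $d\mathfrak M\subset\Lambda^2\mathfrak M$. Only $d\eta_0$ needs checking. We have $d\eta_i-d\eta_0\in\Lambda^2\mathfrak M$ and $d\eta_i\wedge\om_i=0$. Hence $d\eta_0\wedge\om_i\in K\Lambda^3\mathfrak M$ for $i=1,2$. As $\om_1$ and $\om_2$ are independent, this forces $d\eta_0\in K\Lambda^2\mathfrak M$. Its coefficients lie in $L_\sigma$ because $d\eta_0$ is fixed by $\sigma$. This proves the claim.

Let $\mathfrak g$ be the space of $L_\sigma$-linear forms on $\mathfrak M$ that vanish on $\mathfrak B$. As $\cF$ is not basic, some element of $\mathfrak g$ takes the value $1$ on $\om_0$. Extend it to a rational vector field $v$. The Lie derivative $\mathcal L_v$ preserves $\mathfrak M$, and $d\om_0=\om_0\wedge\mathcal L_v\om_0$. Applying $\exp(z\mathcal L_v)$ to this identity shows that the Godbillon--Vey series (see \cite{CLLPT})
\[
\Theta=\exp(z\mathcal L_v)\,\om_0\in\mathfrak M[[z]]
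\]
satisfies \eqref{E:int}.

\emph{Step 3: truncation.}
For $x,y\in\mathfrak g$, the map $\theta\mapsto d\theta(x,y)$ is again an element of $\mathfrak g$. By \eqref{E:int}, the space $\mathfrak s=\{\Theta(x)\partial_z: x\in\mathfrak g\}$ is therefore a finite dimensional Lie algebra of formal vector fields over $L_\sigma$. It contains a field that does not vanish at $z=0$.

We recall Lie's classification of such algebras. The set of vanishing orders in $\mathfrak s$ is finite and contains $0$, and with any $i\neq j$ it contains $i+j-1$. So it equals $\{0,\dots,r-1\}$ with $r\le3$. If $r=1$, straighten a generator. If $r\geq2$, linearize an element of order $1$. In both cases we get a change of variable $z=\zeta(w)\in wL_\sigma[[w]]$ after which $\mathfrak s$ is spanned by $\partial_w,\dots,w^{r-1}\partial_w$.

This change turns $dz+\Theta$ into a multiple of $dw+\sum_j\theta_jw^j$, where
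\[
\sum_j\theta_jw^j=\big(\Theta(\zeta)+d\zeta\big)/\partial_w\zeta\in\mathfrak M[[w]] .
\]
We have $[\theta_0]=\cF$. The forms $\theta_0,\dots,\theta_{r-1}$ are independent modulo $\mathfrak B$, and $\theta_j\in\mathfrak B$ for $j\ge r$. Equation \eqref{E:int} reads
\[
d\theta_j=\sum_{a<b,\ a+b=j+1}(b-a)\,\theta_a\wedge\theta_b .
\]
Choose $x_0,\dots,x_{r-1}\in\mathfrak g$ dual to $\theta_0,\dots,\theta_{r-1}$. For $j\ge r$ the left side lies in $\Lambda^2\mathfrak B$, so contraction with $x_0$ gives $\theta_{j+1}=0$. If $r=3$, contraction of $d\theta_3=2\theta_1\wedge\theta_3$ with $x_1$ gives $\theta_3=0$. Thus $\theta_j=0$ for all $j\ge3$, and we have a Riccati equation with coefficients fixed by $\sigma$.
\end{proof}

\subsection{Equations with a symmetry}
A \emph{symmetry} of a Riccati equation is a vector field $P\partial_z$, where $P=c+bz+az^2\in\Kb[z]$ is non-zero and $dP=\Theta\,\partial_zP-P\,\partial_z\Theta$. In other words, it is a non-zero algebraic horizontal section of the adjoint connection, which has rank $3$.

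\begin{lemma}\label{L:sym}
If an invariant Riccati equation with $\theta_0\ne0$ has a symmetry, then $[\theta_0]$ is defined by a closed eigenform.
\end{lemma}

\begin{proof}
The solutions $P$ form a finite dimensional complex vector space, on which $\sigma$ acts by $P\mapsto h^{-1}\sigma P$. Take an eigenvector, so that $\sigma c=\mu hc$ for some $\mu\in\C^*$. The equation for $P$ includes
\[
dc=b\theta_0-c\theta_1,\qquad db=2a\theta_0-2c\theta_2 .
\]
If $c=0$, these give $b=a=0$. So $c\neq 0$. Since $d\theta_0=\theta_0\wedge\theta_1$, the form $\theta_0/c$ is closed, and $\sigma(\theta_0/c)=\mu^{-1}\theta_0/c$.
\end{proof}

\begin{lemma}\label{L:curve}
Let $g$ be a non-constant self-map of infinite order of a smooth projective curve $S$. A Riccati equation on $S$ that is gauge equivalent to its pull-back by $g$ has a symmetry.
\end{lemma}

\begin{proof}
A connected commutative subgroup of $\PGL_2$ fixes a non-zero vector of $\mathfrak{sl}_2$. So it suffices to show that the differential Galois group of the adjoint connection is virtually abelian.

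For $x\in S$, let $s(x)$ be the Poincar\'e--Katz rank of this connection, $\nu(x)\le\infty$ the order of its local monodromy, and $e(x)$ the local degree of $g$. Then $s(x)=e(x)s(g(x))$ and $\nu(g(x))\le e(x)\nu(x)$.

Suppose $\deg g\ge2$. The finite set $\{s>0\}$ is totally invariant. So its points are periodic and totally ramified, which is incompatible with the formula for $s$. Hence the singularities are regular, and the Galois group is the Zariski closure of the monodromy. Put $D=K_S+\sum(1-1/\nu(x))\,x$. The inequality for $\nu$ and the Riemann--Hurwitz formula give $\deg D\ge \deg g\cdot\deg D$, so $\deg D\le0$. The orbifold $(S,\nu)$ therefore has a virtually abelian fundamental group, and the monodromy factors through this group.

Suppose $\deg g=1$. If $S$ is elliptic, $g$ has no periodic point. Then $s=0$ and $\nu=1$ everywhere, and the monodromy is abelian. Otherwise $S=\PP^1$, and $g(x)=x+1$ or $g(x)=qx$ with $q$ not a root of unity. By \cite[Theorem~2]{SS}, a linear system over $\C(x)$ that is gauge equivalent to its pull-back by such a map is gauge equivalent to $\delta Y=AY$ with $A$ constant, where $\delta=d/dx$ or $x\,d/dx$ respectively. Its Galois group is commutative.
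\end{proof}

\subsection{Equations without symmetry}
We use the following structure theorem, which builds on \cite{CS}.

\begin{thm}[{\cite[Theorem~E]{LPT}}]\label{T:LPT}
A Riccati equation on a projective manifold $X$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] Over a finite extension of $K$ it is gauge equivalent to $dw+\beta w$ or to $dw+\beta$, with $\beta$ closed.
\item[(b)] It is gauge equivalent to the pull-back of a Riccati equation on a curve $S$ by a rational map $q:X\dto S$.
\item[(c)] It has regular singularities and Zariski dense monodromy. The monodromy is the pull-back of a tautological representation by a rational map from $X$ to a polydisk Shimura modular orbifold $\Lambda\backslash\D^m$.
\end{enumerate}
\end{thm}

In case (c) there are a totally real number field $E$ and an $E$-form $\mathbf G$ of $\PGL_2$ such that $\Lambda\subset\mathbf G(E)$ is arithmetic. The group $\Lambda$ acts on $\D^m$ through the $m$ real places at which $\mathbf G$ is not compact. A tautological representation is the inclusion $\Lambda\subset\mathbf G(\C)\simeq\PGL_2(\C)$ attached to an embedding of $E$.

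\begin{lemma}\label{L:nosym}
If an invariant Riccati equation with $\theta_0\ne 0$ has no symmetry, then $[\theta_0]$ is basic.
\end{lemma}

\begin{proof}
We first show that, on some cover, the equation is gauge equivalent to one with coefficients in $\mathfrak B$. In case (a) of Theorem~\ref{T:LPT}, $w\partial_w$ or $\partial_w$ is a symmetry. So we are in case (b) or (c).

\emph{Case (b).} We may assume that the general fiber of $q$ is irreducible. Let $R$ be the equation on $S$. It has no symmetry. By invariance, $q^*R$ and $(q\circ f)^*R$ are gauge equivalent, so the latter is trivial on a general fiber $D$ of $q$. If $q\circ f$ mapped $D$ dominantly to $S$, then $R$ would have a symmetry with coefficients in $\C(D)$. These coefficients would be locally constant on the fibers of $D\dto S$, hence algebraic over $\C(S)$. This is impossible.

Thus $q\circ f=g\circ q$ for some $g:S\to S$. The gauge equivalence between $q^*R$ and $q^*g^*R$ is constant along the fibers of $q$, so it descends to $S$. By Lemma~\ref{L:curve}, $g$ has finite order. After iteration, the coefficients of $q^*R$ lie in $\mathfrak B$.

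\emph{Case (c).} Let $\Delta\subset\Lambda$ be the monodromy group, and let $X_\Delta$ be the corresponding Galois covering of a Zariski open subset of $X$. The map to $\Lambda\backslash\D^m$ lifts to a $\Delta$-equivariant holomorphic map $\Phi:X_\Delta\to\D^m$. By invariance, $f$ has a lift $\tilde f$, defined over a Zariski open set, with
\[
\tilde f\circ\delta=(g\delta g^{-1})\circ\tilde f\qquad(\delta\in\Delta)
\]
for some $g\in\mathbf G(\C)$ satisfying $g\Delta g^{-1}\subset\Delta$.

We claim that a power of $g$ lies in $\Lambda$. The centralizer of $\Delta$ is trivial, so $g$ is fixed by $\mathrm{Aut}(\C/E)$, that is, $g\in\mathbf G(E)$. The group $\Ad\,\Lambda$ preserves a lattice in the $\Q$-vector space $\mathrm{Lie}\,\mathbf G(E)$. So the $\Z$-span of $\Ad\,\Delta$ is finitely generated. It spans $\mathrm{End}(\mathfrak{sl}_2(\C))$ over $\C$ by Burnside's theorem, and conjugation by $\Ad\,g$ maps it into itself. Hence the eigenvalues of this conjugation are algebraic integers. They include the eigenvalues $\mu,1,\mu^{-1}$ of $\Ad\,g$, which are therefore units. It follows that $\Ad\,g$ preserves some lattice in $\mathrm{Lie}\,\mathbf G(E)$. As $\Lambda$ is arithmetic, the claim follows.

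Choose a torsion-free normal subgroup $\Lambda'\subset\Lambda$ of finite index that lifts to $\SL_2(\C)$, and choose $N$ with $g^N\in\Lambda'$. The two maps $\Phi$ and $g^{-N}\circ\Phi\circ\tilde f^N$ are $\Delta$-equivariant. Each coordinate of either map defines a polarized variation of Hodge structure on the adjoint local system at the corresponding real place, and the Hodge filtration determines that coordinate. This local system is irreducible. On a quasi-projective manifold, an irreducible local system carries at most one polarizable complex variation of Hodge structure up to renumbering \cite[Proposition~1.13]{De2}. So the two maps are equal.

Consequently $\tilde f^N$ descends to the finite cover $X_\Delta/(\Delta\cap\Lambda')$, and it fixes the algebraic map from this cover to $\Lambda'\backslash\D^m$. On a smooth dense open subset of the image, the tautological representation is the monodromy of a Riccati equation with regular singularities. The pull-back of that equation is gauge equivalent to ours by the Riemann--Hilbert correspondence \cite{De1}, and it has coefficients in $\mathfrak B$.

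\emph{Conclusion.} In both cases we have a variable $w=M(z)$ in which the equation is $dw+\Theta_0(w)$, with coefficients in $\mathfrak B$. Write $\sigma w=M_1(w)$ with $M_1\in\PGL_2(K)$. Since $\sigma$ preserves the equation and fixes the coefficients of $\Theta_0$, the transformation $M_1$ is an automorphism of the equation. If $M_1\ne\id$, the trace-free part of a lift of $M_1$ to $\SL_2(\Kb)$ is a symmetry. Hence $\sigma w=w$.

Replacing $w$ by $1/w$ if necessary, we may assume that $w_0=M(0)$ is finite. Since $\sigma z=hz$, we get $w_0\in L_\sigma$. Restriction to $z=0$ shows that $\theta_0$ is proportional to $dw_0+\Theta_0(w_0)\in\mathfrak B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:closed}]
Lemma~\ref{L:riccati} provides an invariant Riccati equation. It has a symmetry by Lemma~\ref{L:nosym}. We conclude by Lemmas~\ref{L:sym} and~\ref{L:adapted}(1).
\end{proof}

\section{Affine maps of commutative groups}\label{S:groups}

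In this section the letters $A$ and $T$ denote connected commutative algebraic groups, written additively, and $X$ is any irreducible variety. We write $\Oc(A)$ for the space of constant forms on $A$.

\subsection{Albanese maps}
Let $a:X\dto A$ be a rational map, and let $H$ be the smallest algebraic subgroup such that the image of $a$ lies in a coset of $H$. We say that $a$ \emph{generates} $A$ if $H=A$. The group $H$ is connected, and for large $m$ the map $(x_1,\dots,x_m)\mapsto\sum a(x_j)$ dominates a coset of $H$. This gives three standard facts.
\begin{enumerate}
\item[(G1)] A constant form whose pull-back by $a$ is zero vanishes on $H$.
\item[(G2)] If $a$ generates $A$ and is regular on a smooth dense open set $X^\circ$, then the image of $\pi_1(X^\circ)$ has finite index in $\pi_1(A)$.
\item[(G3)] An irreducible closed subvariety of codimension $r$ on which $r$ independent constant forms vanish is a coset of a subgroup.
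\end{enumerate}
When $a$ generates $A$, we use (G1) to view $\Oc(A)$ as a space of forms on $X$. The next lemma is a version of the generalized Albanese map, see \cite{FW}.

\begin{lemma}\label{L:alb}
Let $V$ be a finite dimensional space of closed rational $1$-forms on $X$. There is a map $a:X\dto A$ generating $A$, with $V\subset\Oc(A)$, such that:
\begin{enumerate}
\item an endomorphism $e$ of $A$ with $e^*V=0$ is zero;
\item for every dominant $g:X\dto X$ with $g^*V=V$, there is a unique affine map $g_A$ of $A$ with $a\circ g=g_A\circ a$, and $g_A$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^\circ$ be a smooth affine open set on which the forms of $V$ are regular. Its quasi-Albanese map lifts to the universal vector extension $A^\natural$ of the quasi-Albanese variety, and $\Oc(A^\natural)\simeq H^1(X^\circ,\C)$. So each form of a basis of $V$ is the sum of a constant form on $A^\natural$ and the differential of a regular function. Adding these functions as coordinates gives a map to $A^\natural\times\Ga^l$ from which $V$ is pulled back by constant forms.

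Replace the target by the subgroup that the map generates. Then divide by the largest connected subgroup on which $V$ vanishes. Finally use (G2) to lift the map through an isogeny, so that it becomes surjective on fundamental groups. Now $V$ vanishes on no subgroup of positive dimension, which gives (1).

For (2), let $H\subset A\times A$ be the subgroup generated by $(a,a\circ g)$. By (G1), the forms $\mathrm{pr}_2^*\alpha-\mathrm{pr}_1^*(g^*\alpha)$, $\alpha\in V$, vanish on $H$. Hence $\mathrm{pr}_1:H\to A$ has finite kernel. It is an isogeny through which a translate of $a$ lifts, so it is an isomorphism. The coset of $H$ containing the image is thus the graph of an affine map. This map is unique and surjective, because $a$ and $a\circ g$ generate $A$.
\end{proof}

\subsection{Independence from translations}
We call a pair $(A,\psi)$ \emph{admissible} if $\Hom(A,\Ga)=0$ and $\psi$ is an isogeny of $A$ whose differential is diagonalizable, with no root of unity as an eigenvalue. An \emph{eigenfunction} of $f$ is a non-zero rational function $u$ with $u\circ f\in\C^*u$.

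\begin{lemma}\label{L:indep}
Let $f:X\dto X$ be dominant and let $(A,\psi)$ be admissible. Let $a:X\dto A$ be a map that generates $A$ and satisfies $a\circ f=\psi\circ a$. Let $t:X\dto T$ satisfy $t\circ f=t+c$ for some $c\in T$, and let $Z$ be the closure of its image. Then $(t,a):X\dto Z\times A$ is dominant.
\end{lemma}

\begin{proof}
Adding eigenfunctions to $t$, as coordinates in extra factors $\Gm$, only strengthens the statement. Subfields of $K=\C(X)$ are finitely generated over $\C$, so we may assume that $K_1=\C(Z)$ contains all eigenfunctions. Let $K_2$ be the algebraic closure of $K_1$ in $K$.

Choose a basis $\beta_1,\dots,\beta_m$ of $\Oc(A)$ with $\psi^*\beta_i=\la_i\beta_i$, and put
\[
R=\Big\{(c_i)\in K^m:\ \sum c_i\beta_i\in K\,dK_1\Big\}.
\]
We must show that $R=0$. The space $R$ is stable under $(c_i)\mapsto(\la_i\,c_i\circ f)$. Hence the non-zero entries of its reduced echelon basis are eigenfunctions, and $R$ is defined over $K_1$. Apply (G3) over an algebraic closure of $K_2$. It shows that the geometric generic fiber of $K/K_2$ dominates a coset of a subgroup $H$ of codimension $\dim R$ in $A$.

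Suppose $R\neq0$. Since $\Hom(A,\Ga)=0$, the quotient $A/H$ is not a vector group. So $H$ maps to a proper subgroup of the maximal semi-abelian quotient $A_s$ of $A$. Subgroups of $A_s$ are defined over $\C$. Therefore the space $\Oc(A_s)\cap K\,dK_1$ is non-zero. It is stable under $f^*$, so it contains an eigenform $\beta$, and the eigenvalue $\la$ of $\beta$ is not a root of unity. By (G2), and since $\Oc(A_s)$ injects into $H^1(A_s,\C)$, the cohomology class of $\beta$ is non-zero on every dense open set. As $\beta$ is closed and lies in $K\,dK_1$, it belongs to $\Omega^1_{K_2}$.

Replace $f$ by an iterate so that the Zariski closure $C$ of $\Z c$ is connected. Let $Z_2$ be the normalization of $Z$ in $K_2$. The map $f$ induces an automorphism of $Z_2$ above the translation by $c$. Let $Z^\circ$ be the set of smooth points of $Z$ above which $Z_2\to Z$ is \'etale and $\beta$ is regular, and let $Z_2^\circ$ be its preimage. The open set $Z^\circ$ is invariant by $c$, hence by $C$. So the translation by $c$ is isotopic to the identity on $Z^\circ$. Lifting the isotopy shows that $f$ is isotopic on $Z_2^\circ$ to a deck transformation. Thus $f^*$ has finite order on $H^1(Z_2^\circ,\C)$, and $\la$ is a root of unity. This is a contradiction.
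\end{proof}

\begin{lemma}\label{L:etale}
Let $(A,\psi)$ be admissible. Let $c\in T$ be such that the Zariski closure $C$ of $\Z c$ is connected, and let $Z\subset T$ be an irreducible closed subvariety invariant by $C$. Define $\varphi_0(z,a)=(z+c,\psi(a))$ on $Z\times A$. Let $\rho:Y\to Z\times A$ be finite and surjective, with $Y$ normal and irreducible, and suppose that $\varphi_0$ lifts to $Y$. Then $\rho$ is \'etale above a dense open subset of $Z/C$.
\end{lemma}

\begin{proof}
The map $\varphi_0$ is finite and \'etale. Its lift $g$ is a finite surjective morphism of the same degree. For a prime divisor $R\subset Y$, the ramification indices satisfy
\[
e_\rho(R)=e_g(R)\,e_\rho(g(R))
\]
if $R$ dominates $Z/C$. So $g^{-1}$ maps the finite set of such divisors with $e_\rho>1$ into itself. Suppose this set contains a divisor $R$. After iteration, $g^{-1}(R)=R$, and then $e_g(R)=1$. Thus $g|_R$ has degree $\deg\varphi_0$. The restriction of $\varphi_0$ to $D=\rho(R)$ has this degree too, so $\varphi_0^{-1}(D)=D$.

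If the projection $D\to A$ generates $A$, then Lemma~\ref{L:indep} applied to $D$ gives $D=D_1\times A$. Here $D_1$ is invariant by a non-zero multiple of $c$, hence by $C$. This is impossible, because $D$ dominates $Z/C$.

Otherwise $D=Z\times(a_0+H)$ for a connected subgroup $H$ of codimension one with $\psi(H)=H$. The group $A/H$ is $\Gm$ or an elliptic curve, and $\psi$ acts on it with an eigenvalue that is not a root of unity. This action has degree at least $2$, which contradicts $\varphi_0^{-1}(D)=D$.

So no ramification divisor dominates $Z/C$. We restrict to a smooth open subset of $Z/C$ avoiding their images, and conclude by purity of the branch locus.
\end{proof}

\section{Invariant webs without free foliation}\label{S:AB}

\subsection{A Galois cover}
Let $\cW$ be as in Theorem~\ref{TA}. By Proposition~\ref{P:closed}, each non-basic foliation $\cF_i$ of $\cW$ is defined by an adapted form $\alpha_i$. By Lemma~\ref{L:adapted}, the lines $\C\alpha_i$ are permuted by $\sigma$ and by $\Gal$. Let $V$ be their sum.

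Apply Remark~\ref{R:split} to the action on $V$ and on $\cW$. We get a finite Galois extension $K'=\C(X')$ of $K$ over which all the foliations and all the $\alpha_i$ are defined, and $\sigma$ gives a lift $f'$ of $f$ to $X'$. The group $\Gamma=\Gal(K'/K)$ acts faithfully on the pair $(V,\cW)$. So $\gamma\mapsto\sigma^{-1}\gamma\sigma$ is an injective endomorphism of $\Gamma$, hence an automorphism.

Let $L'$ be the field of $\sigma$-periodic elements of $K'$. Choose an iterate $F=f'^N$ that commutes with $\Gamma$, fixes $L'$, fixes each foliation of $\cW$, and satisfies $F^*\alpha_i=\la_i\alpha_i$, where $\la_i$ is either $1$ or not a root of unity. In the second case $\alpha_i$ is not exact.

Write $V=V_1\oplus V_2$, where $V_1$ is the fixed space of $F^*$ and $V_2$ is the sum of the other eigenspaces. Both spaces are stable under $f'$ and $\Gamma$. Let $a_j:X'\dto A_j$ be the map given by Lemma~\ref{L:alb} for $V_j$. Then $f'$ and $\Gamma$ induce affine maps on $A_1$ and $A_2$.

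\subsection{Construction of the factor}\label{SS:factor}
By Lemma~\ref{L:alb}(1), $F$ induces a translation on $A_1$.

Let $\psi_2$ be the linear part of the map induced by $F$ on $A_2$. If $\la_i\neq1$, then $\alpha_i$ has a non-zero class in $H^1(A_2,\C)$, since it is not exact. So $\la_i$ is an eigenvalue of an integral matrix. Let $Q\in\Z[x]$ be the product of the distinct minimal polynomials of these $\la_i$. Then $Q(\psi_2)^*V_2=0$, whence $Q(\psi_2)=0$. Thus $d\psi_2$ is diagonalizable and has no root of unity as an eigenvalue. In particular the induced affine map has a fixed point, which we take as the origin of $A_2$.

The maps $f'$ and $\Gamma$ generate a group of linear automorphisms of $\Oc(A_2)$ in which the powers of $\psi_2^*$ have finite index. This action is therefore completely reducible. It preserves two subspaces that meet only in $0$: the space $d\,\Hom(A_2,\Ga)$, and the space of forms coming from the maximal semi-abelian quotient. Choose an invariant complement of the first that contains the second. Its annihilator is the Lie algebra of a vector subgroup $U\subset A_2$. Put $A=A_2/U$, with induced maps $a:X'\dto A$ and $\psi:A\to A$. Then
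\[
\Oc(A_2)=\Oc(A)\oplus d\,\Hom(A_2,\Ga).
\]
The pair $(A,\psi)$ is admissible, and $f'$ and $\Gamma$ induce affine maps on $A$. For $\la_i\neq1$ we obtain
\begin{equation}\label{E:alpha}
\alpha_i=\beta_i+dw_i,\qquad 0\ne\beta_i\in\Oc(A),\qquad \psi^*\beta_i=\la_i\beta_i,\qquad w_i\circ F=\la_iw_i .
\end{equation}

Let $K_1\subset K'$ be the field generated by $a_1$ and all eigenfunctions of $F$. It contains $L'$ and is stable under $f'$ and $\Gamma$. It is generated by $a_1$ and finitely many eigenfunctions $u_1,\dots,u_l$, among which we include the non-zero $w_i$. Put
\[
t=(a_1,u_1,\dots,u_l):X'\dto T=A_1\times\Gm^l ,
\]
and let $Z$ be the closure of the image. Then $\C(Z)=K_1$, and $t\circ F=t+c$ for some $c\in T$. Keeping $K_1$ unchanged, replace $F$ by an iterate so that the Zariski closure $C$ of $\Z c$ is connected. The map $Z\to B_0=Z/C$ is a principal $C$-bundle, and $\C(B_0)=L'$.

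By Lemma~\ref{L:indep}, the map $(t,a):X'\dto Z\times A$ is dominant. Let $Y$ be the normalization of $Z\times A$ in the algebraic closure of $\C(Z\times A)$ in $K'$. The map $X'\dto Y$ has irreducible general fiber. The field $\C(Y)$ is stable under $f'$ and $\Gamma$, and $F$ induces on $Y$ a lift of $\varphi_0(z,a)=(z+c,\psi(a))$. By Lemma~\ref{L:etale}, after shrinking $B_0$, the map $Y\to Z\times A$ is \'etale.

\subsection{Proof of Theorem~\ref{TA}}
Choose an irreducible subvariety $B\subset Y$ that lies above $Z\times\{0\}$ and is generically finite and dominant over $B_0$. Shrinking $B_0$, we may assume that $B\to B_0$ is finite and \'etale. Let $s:B\to Z$ be the natural map. The map $(x,a,y)\mapsto(x+s(y),a)$ identifies $C\times A\times B$ with the base change of $Z\times A$ to $B$. Under this identification, $\varphi_0$ becomes $(x+c,\psi(a),y)$.

Since $L'$ is algebraically closed in $K'$, the ring $K'\otimes_{L'}\C(B)$ is a field. Let $\hat X$ be a smooth projective model of it that maps to $X$, and let $\hat f$ be the map induced by $F\times\id$. Likewise $Y\times_{B_0}B$ is irreducible. It is a finite \'etale cover of $(C\times A)\times B$ that has a section above $\{0\}\times B$. The fundamental group of a product is the product of the fundamental groups, so this cover is $G\times B$ for some isogeny $G\to C\times A$.

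The map induced by $\hat f$ on $G\times B$ preserves each fiber $G\times\{y\}$ and lifts the affine map $(x+c,\psi(a))$ there. There are finitely many such lifts, so the induced map is $\varphi\times\id$ with $\varphi$ affine. The differential of $\varphi$ is diagonalizable. Invariant functions of $\hat f$ are algebraic over $L'$, so $\varphi$ has no non-constant invariant function. The map $p:\hat X\dto G\times B$ is obtained from $X'\dto Y$ by base change, and so has irreducible general fiber.

We now identify the foliations.

A basic foliation is defined by a form $\sum c_j\,dy_j$, where $(y_j)$ is a transcendence basis of $L'$ and one coefficient $c_j$ equals $1$. The foliation is invariant by $F$, so all $c_j$ lie in $L'$. This is type (1).

If $\la_i=1$, then $\alpha_i$ is the restriction to $Z$ of a constant form on $T$. Its pull-back by $(x,y)\mapsto x+s(y)$ is $\beta+\gamma$, where $\beta$ is constant on $C$ and $\gamma$ is closed on $B$. We have $\beta\ne0$ because $\cF_i$ is not basic. This is type (2).

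If $\la_i\ne1$, we use \eqref{E:alpha}. A non-zero $w_i$ is the restriction to $Z$ of a character $\chi$ of $T$ with $\chi(c)=\la_i$. Its pull-back is $\chi(x)\,\chi(s(y))$. This is type (3).

Finally, suppose that $\cW$ is spanning. Then the forms pulled back by $p$ span the cotangent space of $\hat X$. So $p$ is generically finite with irreducible general fiber, hence birational. \qed

\subsection{Proof of Theorem~\ref{TB}}
Now $L'=\C$. Thus $B_0$ is a point, no foliation is basic, and $Z$ is a coset of $C$, which we identify with $C$. The variety $Y$ is a connected \'etale cover of $C\times A$. So it is a connected commutative algebraic group $G$, and $\Oc(G)=\Oc(C)\oplus\Oc(A)$.

The maps $f'$ and $\gamma\in\Gamma$ induce dominant rational self-maps of $G$, and they preserve $\Oc(A)$. They also preserve $\Oc(C)$. Indeed, $\Z c$ is dense in $C$, so $\Oc(C)$ is the space of $F$-invariant elements of $\Omega^1_{K_1}$, and $f'$ and $\gamma$ preserve $K_1$ and commute with $F$.

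A dominant rational self-map $g$ of $G$ that preserves $\Oc(G)$ is affine. To see this, note that the forms $\mathrm{pr}_2^*\beta-\mathrm{pr}_1^*g^*\beta$ vanish on its graph, which is therefore a coset by (G3).

The field $\C(G/\Gamma)=\C(G)\cap K$ is stable under $f^*$ and algebraically closed in $K$. This gives the required semi-conjugacy. The forms $\alpha_i$ are defined on $G$ and their lines are permuted by $\Gamma$, so $\cW$ is pulled back from $G/\Gamma$.

If $\cW$ is spanning, then $\dim G=n$ and $X\dto G/\Gamma$ is birational. The lifts of the elements of $\Gamma$ to the universal cover $\C^n$ of $G$ form a discrete affine group acting properly, with quotient $G/\Gamma$. The map $f'$ lifts to an affine map of $\C^n$. Hence $f$ is Latt\`es-like. \qed

\section{Invariant webs in general position}\label{S:C}

In this section we prove parts (1) and (2) of Theorem~\ref{TC}. In both, $\cW$ contains $r\ge n+1$ foliations in general position, so it has no free foliation. We keep the notation of Section~\ref{S:AB}. Since $L'=\C$, each foliation of $\cW$ is some $[\alpha_i]$, and two eigenfunctions of $F$ with the same eigenvalue are proportional. Let $\alpha_1,\dots,\alpha_r$ be in general position, and put $I_\la=\{i\le r:\la_i=\la\}$.

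\subsection{One eigenvalue occurs $n$ times}
Suppose that $\alpha_1,\dots,\alpha_n$, say, have the same eigenvalue. They form a basis of $\Omega$. A line $[\sum b_i\alpha_i]$ is fixed by $\sigma^N$ exactly when the ratios of the $b_i$ are fixed, that is, constant. In local coordinates given by primitives of $\alpha_1,\dots,\alpha_n$, every foliation of $\cW$ is therefore a family of parallel hyperplanes.

The lines fixed by $\sigma^N$ form a projective space $\PP^{n-1}$ of foliations defined over $K'$. The maps $f'$ and $\Gamma$ act on it through a finite group, and each orbit is a web on $X$ invariant by $f$. So the conclusion of (1) holds in this case.

\subsection{Each eigenvalue occurs fewer than $n$ times}
Then $I_\la\neq\emptyset$ for some $\la\ne1$. Fix any such $\la$.

Consider a relation $\sum_{i\le r} u_i\alpha_i=0$ with $u_i\in K'$. The forms $dw_i$, and the forms $\alpha_i$ with $\la_i=1$, come from $Z$. Since $X'$ dominates $Z\times A$, the relation and \eqref{E:alpha} imply
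\begin{equation}\label{E:beta}
\sum_{i\in I_\la}u_i\beta_i=0 .
\end{equation}
The forms $\alpha_i$, $i\in I_\la$, are independent, and the differences $\alpha_i-\beta_i=dw_i$ lie in a complex vector space of dimension at most one. So the forms $\beta_i$, $i\in I_\la$, satisfy at most one relation over $\C$, up to a factor. The same holds over $K'$, because $K'\otimes\Oc(A)$ injects into $\Omega$.

By general position, any $n+1$ of the $\alpha_i$ satisfy a relation in which no coefficient is zero. Since $\beta_i\neq0$, equation \eqref{E:beta} gives $|I_\la|\ge2$. This is impossible if $n=2$.

Suppose $r\ge n+2$, and take $i\ne j$ in $I_\la$. One relation among the $\alpha$'s involves $\alpha_i$ but not $\alpha_j$, and another involves $\alpha_j$. They give two independent relations \eqref{E:beta}, a contradiction. This completes the proof of (1).

For (2) we have $r=k=n+1$, and there is a unique relation $\sum u_i\alpha_i=0$ up to a factor. By the above, for each $\la\neq1$ that occurs we may rescale the $\alpha_i$, $i\in I_\la$, by constants so that $\sum_{I_\la}\beta_i=0$. Then $u_i=v_\la$ does not depend on $i\in I_\la$, and $\sum_{I_\la}\alpha_i=dw_\la$ for an eigenfunction $w_\la$ with eigenvalue $\la$.

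Normalize the relation by setting $v_\la=1/w_\la$ for one $\la$. It is then fixed by $F$, in the sense that $\la_i\,u_i\circ F=u_i$ for all $i$. Hence each $\mu_\la=v_\la w_\la$ is a non-zero constant, and so is $u_i$ for $i\in I_1$. After rescaling the $\alpha_i$ with $i\in I_1$, the relation becomes
\[
\sum_{i\in I_1}\alpha_i+\sum_{\la\neq 1}\mu_\la\frac{dw_\la}{w_\la}=0 .
\]
Choose local primitives $y_i$ of the $\alpha_i$ with $\sum_{I_\la}y_i=w_\la$, and integrate. This proves (2). \qed

\begin{remark}\label{R:surfaces}
Let $n=2$ and $k\ge3$, and suppose that $f$ has a non-constant invariant function. In Theorem~\ref{TA}, $p$ is birational and $\dim G\le1$. If $\dim G=1$ and $\varphi$ is not a translation, then type (2) does not occur and $b=0$ in type (3), so the list contains at most two foliations. Hence either $f$ has finite order, or $\varphi$ is a translation and $\cW$ is given on $G\times B$ by forms $\beta+\gamma_i$, possibly together with the fibration over $B$. Dynamical degrees are invariant under generically finite semi-conjugacies \cite{DN}, so $f$ has zero algebraic entropy in both cases. Therefore Theorems~\ref{TB} and~\ref{TC} contain \cite[Theorem~A]{FP2}.
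\end{remark}

\section{Examples}\label{S:ex}

The bound $k\ge n+1$ cannot be lowered. Any product of $n$ rational maps of $\PP^1$ preserves the $n$-web of coordinate fibrations on $(\PP^1)^n$, whether or not its factors are finite quotients of affine maps. The examples below deal with the other hypotheses.

\begin{example}[A non-parallelizable $(n+1)$-web]\label{E:nonpar}
Let $n\ge3$, and let $q_1,\dots,q_{n-2}$ be distinct odd primes. On $\Gm^n$ consider
\[
f(x,t,s_1,\dots,s_{n-2})=(x^2,\,2t,\,q_1s_1,\dots,q_{n-2}s_{n-2}).
\]
This map has topological degree $2$. An invariant rational function has degree $0$ in $x$. It is then invariant by a translation generating a dense subgroup of $\Gm^{n-1}$, so it is constant. The map preserves the $n+1$ foliations defined by
\[
\frac{dx}x,\qquad \frac{dx}x+dt,\qquad \frac{ds_j}{s_j}\quad(1\le j\le n-2),\qquad \frac{dt}t+\sum_j\frac{ds_j}{s_j}.
\]
The unique relation among these forms involves all of them, so they are in general position.

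In the coordinates $y_0=\log x$, $y_1=\log x+t$, $v_j=\log s_j$, the last foliation has the first integral $y=\log(y_1-y_0)+\sum v_j$. If the web were parallelizable, there would be an identity
\[
H(y)=H_0(y_0)+H_1(y_1)+\sum_j H_{j+1}(v_j)
\]
with $H'\neq0$. Applying $\partial_{y_0}\partial_{v_1}$ gives $H''=0$. Applying $\partial_{y_0}\partial_{y_1}$ then gives $H'=0$, a contradiction. This proves Theorem~\ref{TC}(3).
\end{example}

\begin{example}[Positive entropy is not enough]
Let $n\ge3$, and let $B$ be a product of $n-2$ curves of genus $2$. The map $f(x,t,y)=(x^2,2t,y)$ on $\Gm\times\Ga\times B$ has topological degree $2$. It preserves the foliation $[dx/x+d(tb)]$ for every $b\in\C(B)$. Choosing $k$ functions $b$ with general $1$-jets at one point, we get an invariant $k$-web in general position for any $k$. The map is not Latt\`es-like, because there is no non-constant meromorphic map from $\C^n$ to a curve of genus $2$.
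\end{example}

\begin{example}[Webs by curves]
Let $\mathcal E\to S$ be the Legendre family of elliptic curves, with parameter $s$, and let $\mathcal E^\natural\to S$ be its universal vector extension. On the fourfold $\mathcal E^\natural\times\Gm$ put $f(e,t)=(2e,2t)$. Let $\xi_1,\xi_2$ be a basis of the translation invariant vector fields along the fibers of $\mathcal E^\natural\to S$. Let $\xi_3$ be the lift of $\partial_s$ given by the Gauss--Manin connection, which is compatible with the group law. The four independent fields $t\xi_1$, $t\xi_2$, $\xi_3$, $t\partial_t$ are invariant by $f$. Their constant combinations give invariant webs by curves, in general position, with any number of foliations.

However, no iterate of $f$ is a finite quotient of a map $\varphi\times\id$ on $G\times B$ as in Theorem~\ref{TA}. Indeed, the invariant function $s$ would be constant on each $G\times\{y\}$, so $G$ would dominate the general curve $\mathcal E_s$. But $G$ has only countably many elliptic quotients up to isomorphism.
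\end{example}

\end{document}
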